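\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pl}{\operatorname{pl}}
\newcommand{\rev}[1]{\overline{#1}}

\title{Palindromic Length in Free Groups: Shortest Decompositions,
End Letters, and Catalan Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reduced word in a free group is a product of at most $k$ palindromes
exactly when it is a literal instance of one of $C_{k-1}$ templates, indexed
by the ordered full binary trees with $k$ leaves.  This was conjectured by
Frid and proved by Liao and, independently, by Diekert, Frid, Natterer and
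Thumm.  We give a short proof from one lemma: a nonempty reduced word either
can be cut into two nonempty pieces whose palindromic lengths add up to its
own, or has matching end letters, equal if its palindromic length is odd and
mutually inverse if it is even.  The lemma follows by choosing a shortest
decomposition into two factors and looking at their end letters.  It also
yields the cubic-time algorithm for palindromic length.
\end{abstract}

\section{Introduction}

Fix a basis $X$ of a free group $F$.  A \emph{palindrome} is a reduced word,
possibly empty, which equals its reversal.  For $w\in F$, the
\emph{palindromic length} $\pl(w)$ is the smallest $k\ge0$ such that $w$ is
a product of $k$ palindromes in $F$.  The factors may cancel heavily, and the
problem is to recognize such a product from its reduced word.

Bardakov, Shpilrain and Tolstykh asked whether $\pl$ is computable
\cite[Problem~2]{BST}.  Frid determined the reduced words with $\pl(w)\le2$
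and with $\pl(w)\le3$ by solving word equations.  She conjectured five forms
for $\pl(w)\le4$ and suggested a Catalan number of forms in general
\cite{Frid}.

We know of two earlier proofs of the general statement, which is
Theorem~\ref{thm:catalan} below.  Liao \cite[Theorem~6.3]{Liao} passes to a
universal Coxeter group and applies Dyer's deletion theorem \cite{Dyer} to
obtain a noncrossing matching.  The matching is then organized into a tree and
carried back to $F$ by a transducer.  Diekert, Frid, Natterer and Thumm
\cite[Section~5]{DFNT} found the theorem independently, using their algorithm
for quadratic twisted equations.  Their proof is direct and is modelled on
symbolic reduction, which exposes the cancellation inside a parametric
expression step by step.  (We rely here on their own account of the method;
we have not seen the text of their Section~5.2.)  Both papers also compute
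$\pl$ in cubic time.

Our contribution is a simpler proof.  Whatever the value of $k$, it considers
a product of only two factors, and it uses only the first and last letter of
each.  It needs no auxiliary group and no outside theorem beyond the
uniqueness of reduced words.  Cancellation inside a template is never
examined, since the templates are built by cutting a word which is already
reduced.

The tools themselves are familiar.  Lemma~\ref{lem:twist} is the easy closure
property in \cite[Lemma~6.1]{Liao}; instances of it occur in
\cite{Saarela,Frid}.  Minimizing total length to control cancellation is
Nielsen's method \cite[Chapter~I]{LS}.  The exchange of two factors in
Lemma~\ref{lem:split} is a twisted form of the Hurwitz move used for
reflection factorizations; see, for example, \cite{Bessis}.  An interval
recurrence similar to that of Section~6 is known for the
conjugation-invariant norm of a free group \cite[Lemma~2.J]{BGKM}.

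\paragraph{Structure of the proof.}
Write $w=uv$ with $u,v\ne1$ and $\pl(u)+\pl(v)=\pl(w)$, making $|u|+|v|$ as
small as possible.  If nothing cancels, we have cut $w$ in two.  Otherwise
minimality and induction force the end letters of $w$ to match, and we can
peel them off.  These are the two operations from which templates are made:
\[
\begin{aligned}
\boxed{\text{no cancellation}}&\longrightarrow
\boxed{\text{cut }w}\longrightarrow
\boxed{\text{the two subtrees}}\\
\boxed{\text{cancellation}}&\longrightarrow
\boxed{\text{peel }w}\longrightarrow
\boxed{\text{a letter of the root label}}
\end{aligned}
\]

\subsection*{Notation and background}

\begin{itemize}[leftmargin=2em]
\item A \emph{letter} is an element of $X^{\pm1}$.  Elements of $F$ are
identified with their reduced words; $1$ is the empty word and $|w|$ is the
length of $w$.  The equation $w=u_1\cdots u_m$ is read in $F$, whereas
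$w\equiv u_1\cdots u_m$ says that $w$ is the concatenation of the $u_i$, with
no cancellation.

\item Reversal $w\mapsto\rev w$ and inversion are commuting involutive
anti-automorphisms of $F$.  Both preserve length and send palindromes to
palindromes, so both preserve $\pl$.

\item We have $\pl(uv)\le\pl(u)+\pl(v)$.  As $1$ is a palindrome,
$\pl(w)\le k$ holds if and only if $w$ is a product of exactly $k$
palindromes.
\end{itemize}

Sections~2--4 contain the whole proof of the main theorem, and Section~5
writes out the case $k=4$.  Section~6 recovers the algorithm and the
reflection-length formula of \cite{Liao}.  Section~7 gives two examples.

\section{Palindromes and twisted conjugation}

\paragraph{Overview.}
We need one operation which preserves products of $r$ palindromes.  As in
\cite{Liao}, for $A\in F$ put
\[
\rho_r(A)=
\begin{cases}
A^{-1},& r\text{ even},\\
\rev A,& r\text{ odd}.
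\end{cases}
\]
Thus $\rho_r$ is an involution which reads a word backwards and replaces each
letter $x$ by $x^{(-1)^{r+1}}$.

\begin{lemma}[Twisted conjugation]\label{lem:twist}
For $A,h\in F$ and $r\ge0$,
\[
        \pl(h)\le r
        \quad\Longleftrightarrow\quad
        \pl\bigl(Ah\rho_r(A)\bigr)\le r.
\]
\end{lemma}

\begin{proof}
Let $h=p_1\cdots p_r$ with palindromes $p_i$, and put $B=\rev A^{\,-1}$.
Since $\rev AB=\rev BA=1$,
\begin{equation}\label{eq:twist}
        Ah\rho_r(A)=(Ap_1\rev A)(Bp_2\rev B)(Ap_3\rev A)\cdots,
\end{equation}
and each of the $r$ factors on the right is fixed by reversal.  For the
converse, apply this implication to $Ah\rho_r(A)$, with $A^{-1}$ in place
of $A$.
\end{proof}

\section{Shortest decompositions and end letters}

\paragraph{Overview.}
All the cancellation in the problem is handled by the lemma of this section.

A \emph{decomposition} of $w$ is a pair $(u,v)$ such that, for some integers
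$i,j\ge1$,
\[
        w=uv,\qquad \pl(u)\le i,\qquad \pl(v)\le j,\qquad i+j=\pl(w).
\]
Subadditivity forces $\pl(u)=i$ and $\pl(v)=j$; in particular $u,v\ne1$.
The \emph{length} of the decomposition is $|u|+|v|$.  We say that $w$
\emph{splits} if $w\equiv uv$ for some decomposition $(u,v)$.  A word $w\ne1$
with first letter $a$ is \emph{balanced} if its last letter is
$\rho_{\pl(w)}(a)$.

\begin{lemma}[Splitting lemma]\label{lem:split}
Every $w\ne1$ in $F$ splits or is balanced.
\end{lemma}

\begin{proof}
We use induction on $k=\pl(w)$.  If $k=1$, then $w$ is a palindrome and is
balanced.  If $k\ge2$, then $w$ has decompositions.  Choose a shortest one,
$(u,v)$, and put $i=\pl(u)$ and $j=\pl(v)$.  If $w\equiv uv$, then $w$
splits.  So assume that $u$ ends with a letter $x$ and $v$ begins with
$x^{-1}$.

\smallskip
\emph{Neither factor splits.}
If $u$ splits as $u\equiv u_1u_2$, then $u_2$ ends with $x$, so
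$|u_2v|<|u_2|+|v|$.  Since $\pl(u_2v)\le\pl(u_2)+j$, the pair $(u_1,u_2v)$ is
a shorter decomposition of $w$, which is impossible.  A splitting
$v\equiv v_1v_2$ is excluded in the same way by $(uv_1,v_2)$.  As $i,j<k$,
both factors are therefore balanced:
\begin{equation}\label{eq:ends}
        u\text{ begins with }\rho_i(x),
        \qquad
        v\text{ ends with }\rho_j(x)^{-1}.
\end{equation}

\emph{Neither factor cancels completely.}
Suppose that all of $u$ cancels in the product $uv$, that is,
$v\equiv u^{-1}w$.  Then $w$ ends with $\rho_j(x)^{-1}$, while $\rho_j(u)$
begins with $\rho_j(x)$.  Hence
\[
        |w\rho_j(u)|<|w|+|u|=|v|.
\]
By Lemma~\ref{lem:twist}, $w\rho_j(u)=uv\rho_j(u)$ has palindromic length at
most $j$.  Also $\rho_j(u)^{-1}$ has length $|u|$ and palindromic length $i$.
So $\bigl(w\rho_j(u),\,\rho_j(u)^{-1}\bigr)$ is a shorter decomposition of
$w$, which is impossible.  The case $u\equiv wv^{-1}$ is the mirror image,
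with shorter decomposition $\bigl(\rho_i(v)^{-1},\,\rho_i(v)w\bigr)$.

\smallskip
Both letters in \eqref{eq:ends} thus survive in $w$.  So $w$ begins with
$a=\rho_i(x)$ and ends with $\rho_j(x)^{-1}=x^{(-1)^j}=\rho_{i+j}(a)$, and
$w$ is balanced.
\end{proof}

\section{Catalan forms}

\paragraph{Overview.}
We peel matching end letters from a word for as long as possible, and then
cut what is left in two.

The templates are those of \cite{Liao}.  Let $\mathcal T$ be an ordered full
binary tree with $k$ leaves.  If $k=1$, its template
$\mathcal C(\mathcal T)$ is a single palindrome variable.  If $k\ge2$ and the
root has subtrees $\mathcal T_L$ and $\mathcal T_R$, then
\begin{equation}\label{eq:template}
        \mathcal C(\mathcal T)
        =A\,\mathcal C(\mathcal T_L)\,\mathcal C(\mathcal T_R)\,\rho_k(A),
\end{equation}
where $A$ is a word variable and different vertices use different variables.
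A reduced word is a \emph{literal instance} of a template if it is obtained,
by concatenation alone, on substituting palindromes for the palindrome
variables and words for the word variables.  Any of these may be empty.

\begin{theorem}[Catalan template characterization]\label{thm:catalan}
For $w\in F$ and $k\ge1$, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\pl(w)\le k$;
\item there is an ordered full binary tree $\mathcal T$ with $k$ leaves such
that $w$ is a literal instance of $\mathcal C(\mathcal T)$.
\end{enumerate}
The words of palindromic length at most $k$ are thus described by
$C_{k-1}=\frac1k\binom{2k-2}{k-1}$ templates, one for each such tree.
\end{theorem}

\begin{proof}
We use induction on $k$.  For $k=1$ both conditions say that $w$ is a
palindrome.  Let $k\ge2$.  By \eqref{eq:template} and the induction
hypothesis, (ii) says that
\begin{equation}\label{eq:step}
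        w\equiv A\,u\,v\,\rho_k(A),\qquad \pl(u)\le i,\qquad \pl(v)\le j,
\end{equation}
for some $A,u,v\in F$ and some $i,j\ge1$ with $i+j=k$.  This implies (i) by
Lemma~\ref{lem:twist}.

Now assume (i), and write $w\equiv Ah\rho_k(A)$ with $A$ as long as possible.
Then $\pl(h)\le k$ by Lemma~\ref{lem:twist}.  If $\pl(h)<k$, then
\eqref{eq:step} holds with $u=h$, $v=1$, $i=k-1$ and $j=1$.  If $\pl(h)=k$,
then $|h|\ge2$.  Were $h$ balanced, we would have $h\equiv ah'\rho_k(a)$ for
a letter $a$, and $A$ could be extended to $Aa$.  So $h$ splits by
Lemma~\ref{lem:split}, which gives \eqref{eq:step}.
\end{proof}

\section{Four palindromes}

The case $k=4$ is the list conjectured in \cite[Section~5]{Frid}.

\begin{corollary}[Frid's five forms]
A reduced word has palindromic length at most four exactly when it is a
literal instance of one of
\begin{align*}
&APBQCRSC^{-1}\rev BA^{-1}, && APBCQRC^{-1}S\rev BA^{-1},\\
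&ABPQB^{-1}CRSC^{-1}A^{-1}, && ABPCQRC^{-1}\rev BSA^{-1},\\
&ABCPQC^{-1}R\rev BSA^{-1},
\end{align*}
with palindrome variables $P,Q,R,S$ and word variables $A,B,C$.
\end{corollary}

\begin{proof}
Read row by row, these are the templates \eqref{eq:template} of the trees
$P(Q(RS))$, $P((QR)S)$, $(PQ)(RS)$, $(P(QR))S$ and $((PQ)R)S$.  Apply
Theorem~\ref{thm:catalan}.
\end{proof}

\section{A cubic-time algorithm and reflection length}

\paragraph{Overview.}
Liao's route to the main theorem also produces an algorithm and a length
formula \cite[Theorems~3.5 and~2.3]{Liao}.  Our route bypasses them, so we
derive them here.

\begin{proposition}[Subword recurrence]\label{prop:recurrence}
If $|w|\ge2$, then $\pl(w)$ is the least of the following numbers:
\begin{enumerate}[label=(\alph*)]
\item the sums $\pl(u)+\pl(v)$, where $w\equiv uv$ and $u,v\ne1$;
\item the integers $r$ such that $w\equiv ah\rho_r(a)$ for a letter $a$ and
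a word $h$ with $\pl(h)\le r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each number is at least $\pl(w)$, by subadditivity or by
Lemma~\ref{lem:twist}.  If $w$ splits, then $\pl(w)$ occurs in (a).
Otherwise $w$ is balanced by Lemma~\ref{lem:split}, and $\pl(w)$ occurs in
(b) by Lemma~\ref{lem:twist}.
\end{proof}

\begin{theorem}[Computing palindromic length]
Given a reduced word $w$ of length $n$, one can find $\pl(w)$, and a
factorization of $w$ into $\pl(w)$ palindromes, in time $O(n^3)$ and space
$O(n^2)$.
\end{theorem}

\begin{proof}
Tabulate $\pl$ on the $O(n^2)$ contiguous subwords of $w$ in order of length.
The empty word has value $0$ and a letter has value $1$.  Every other entry
costs $O(n)$ operations by Proposition~\ref{prop:recurrence}, since in (b)
only $r=\pl(h)$ and $r=\pl(h)+1$ need be tried.

To obtain a factorization, follow the minimizing choices recursively from
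$w$; there are $O(n)$ steps.  At a step of type (a), join the two lists of
factors.  At a step of type (b), pad the list for $h$ to $r$ factors and apply
\eqref{eq:twist} with $A=a$, which lengthens each factor by at most two.  A
subword of length $m$ receives at most $m$ factors, each of length at most
$m$.  So each step takes time $O(n^2)$.  The lists held at any moment belong to
disjoint subwords and occupy space $O(n^2)$.
\end{proof}

Let $W=F\rtimes\langle t\mid t^2=1\rangle$, where $txt=x^{-1}$ for $x\in X$.
Its set $T$ of \emph{reflections} consists of the conjugates of $t$ and of the
elements $xt$ with $x\in X$.  Let $\ell_T$ be the corresponding word length.

\begin{proposition}[Reflection length]
For $w\in F$ we have $\pl(w)=\min\{\ell_T(w),\ell_T(wt)\}$.
\end{proposition}

\begin{proof}
This is essentially the computation in \cite[Section~2]{Liao}.  The
palindromes are the elements $gc\rev g$ with $g\in F$ and
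$c\in\{1\}\cup X^{\pm1}$.  Since $g(ct)g^{-1}=(gc\rev g)t$ and
$t(ct)t=c^{-1}t$, the reflections are exactly the elements $pt$ with $p$ a
palindrome.  Moreover $tp=p^{-1}t$ for such $p$.  So the products of $k$
reflections are the elements $wt^k$ with $\pl(w)\le k$.  Hence $\ell_T(w)$ and
$\ell_T(wt)$ are the least even and the least odd integer $k\ge\pl(w)$.
\end{proof}

\section{Examples and further remarks}

\paragraph{Example.}
Both alternatives in Lemma~\ref{lem:split} are needed.  Let $a,b,c$ be
distinct basis elements, and consider Frid's word $abca$ \cite{Frid}.  Its
three cuts give the sums $1+3$, $2+2$ and $3+1$, while peeling the two letters
$a$ gives $3$.  So $\pl(abca)=3$, and this word is balanced but does not
split.

On the other hand, Liao's word $aba^{-1}b^{-1}ab$ \cite[Section~8]{Liao}
begins with $a$ and ends with $b$.  It is not balanced, so it must split.  Its
five cuts give $1+3$, $2+3$, $2+2$, $3+2$ and $3+1$, and its palindromic
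length is $4$.

\paragraph{Rank.}
Sections~2--5 place no restriction on the cardinality of $X$.

\begin{thebibliography}{99}

\bibitem{BST}
V.~G. Bardakov, V. Shpilrain and V. Tolstykh,
\newblock On the palindromic and primitive widths of a free group,
\newblock \emph{J. Algebra} \textbf{285} (2005), 574--585.

\bibitem{Bessis}
D. Bessis,
\newblock A dual braid monoid for the free group,
\newblock arXiv:math/0401324 (2004).

\bibitem{BGKM}
M. Brandenbursky, \'S.~R. Gal, J. K\k{e}dra and M. Marcinkowski,
\newblock Cancelation norm and the geometry of biinvariant word metrics,
\newblock arXiv:1310.2921 (2013).

\bibitem{DFNT}
V. Diekert, A.~E. Frid, S. Natterer and A. Thumm,
\newblock Twisted equations and palindrome length,
\newblock preprint, arXiv:2610.14536 (2026).

\bibitem{Dyer}
M.~J. Dyer,
\newblock On minimal lengths of expressions of Coxeter group elements as
products of reflections,
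\newblock \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 2591--2595.

\bibitem{Frid}
A.~E. Frid,
\newblock Small palindromic lengths in free groups and word equations with
antimorphisms,
\newblock preprint, arXiv:2512.10024 (2025).

\bibitem{Liao}
J. Liao,
\newblock Palindromic length in free groups: reflections, noncrossing
matchings, and Catalan forms,
\newblock preprint, arXiv:2609.17027 (2026).

\bibitem{LS}
R.~C. Lyndon and P.~E. Schupp,
\newblock \emph{Combinatorial Group Theory},
\newblock Springer, 1977.

\bibitem{Saarela}
A. Saarela,
\newblock Palindromic length in free monoids and free groups,
\newblock in \emph{Combinatorics on Words}, Lecture Notes in Comput. Sci.
\textbf{10432}, Springer, 2017, 203--213.

\end{thebibliography}
\end{document}
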